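\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{examples}[definition]{Examples}

\def\va{\varepsilon}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\cd{\cdot}
\def\Br{{\rm Br}}
\def\Tr{{\rm Tr}}
\def\trz{{\rm tr}_{\zeta }}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\newcommand{\nat}{\mbox{$\;\natural \;$}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newenvironment{proof}{{\it Proof.}}{\hfill $ \square $ \vskip 4mm}

\begin{document}
\title{Maschke's theorem and Kaplansky's fifth conjecture\\
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
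\maketitle

\begin{abstract}
We prove that a semisimple Hopf algebra with unimodular dual is cosemisimple
if and only if its dimension is nonzero in the base field, in which case it
is involutory. No lower bound on the characteristic is needed. The hypothesis
on the dual is equivalent to Maschke's theorem for L-R-smash products.
Without this hypothesis, we prove Kaplansky's fifth conjecture for Hopf
algebras of prime power dimension, in every characteristic. We also extend
Dickson's theorem on projective modules to cosemisimple involutory Hopf
algebras.
\end{abstract}

\section*{Introduction}
Let $H$ be a Hopf algebra over a field $k$ and ${\cal A}$ an $H$-bimodule
algebra. In the form given to it by Panaite and Van Oystaeyen \cite{pvo},
the L-R-smash product ${\cal A}\nat H$ is the space ${\cal A}\ot H$ with
the product
\begin{eqnarray*}
&&(\varphi \nat h)(\psi \nat h')=(\varphi \cd h'_2)(h_1\cd \psi )\nat h_2h'_1.
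\end{eqnarray*}
For $H$ finite dimensional and ${\cal A}=H^*$, this algebra is isomorphic to
the quantum double $D(H)$. A Maschke-type theorem for ${\cal A}\nat H$ is
proved in \cite{pvo} under two hypotheses: $H$ is semisimple, and $H^*$ is
unimodular. We begin by observing that the second one is {\it necessary}.
This leads to the problem of understanding the Hopf algebras which satisfy
both.

The problem is a part of Kaplansky's fifth conjecture \cite{kap}, according
to which a semisimple Hopf algebra is involutory, that is $S^2=id$. If
$d=\dim H$ is nonzero in $k$, the conjecture amounts to saying that $H$ is
cosemisimple. Its weak form (see \cite{aegn}, Remark 3.9, and \cite{bichon},
Section 9) asserts only that $H^*$ is unimodular. Larson and Radford
\cite{lr1}, \cite{lr2} proved the conjecture in characteristic zero. In
characteristic $p$, Sommerh\"auser \cite{som} proved it for
$p>(2d^2)^{2d^2-4}$. Etingof and Gelaki \cite{eg} proved it for
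$p>d^{\phi (d)/2}$ (here $d>2$ and $\phi $ is Euler's function), and also
when $H$ is assumed to be cosemisimple. If $H^*$ is unimodular, the argument
of Larson and Radford works for $p>d$. All these bounds come from estimating
the size of a lift of $\Tr (S^2)$ to characteristic zero, a method which
gives no information about small primes.

Our main result (Theorem \ref{main}) is that {\it a semisimple Hopf algebra
$H$ with unimodular dual is cosemisimple if and only if $\dim H\neq 0$ in
$k$}. Thus, whenever $p$ does not divide $d$, the weak form of the conjecture
for $H$ implies the strong one. For the dual of a group algebra, the
statement is the classical theorem of Maschke. It applies in particular if
$H$ or $H^*$ is quasitriangular.

Our second result (Theorem \ref{power}) needs no hypothesis on $H^*$:
{\it Kaplansky's fifth conjecture holds in prime power dimension, over any
field}. More precisely, let $H$ be semisimple of dimension $\ell ^a$, with
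$\ell $ prime, in characteristic $p$. If $\ell \neq p$ then $H$ is
cosemisimple, and if $\ell =p$ then $H$ is commutative. The last assertion
was proved by Masuoka \cite{mas2} for irreducible Hopf algebras, whose
dimension is automatically a power of $p$.

When $p$ divides the dimension, we also prove (Theorem \ref{dickson}) that
the whole $p$-part of the dimension of a cosemisimple involutory Hopf algebra
divides the dimension of each of its projective modules. For group algebras
this is due to Dickson; divisibility by $p$ itself follows from a theorem of
Lorenz \cite{lor}.

The proofs replace estimates by congruences, which come from the action of
cyclic groups of large prime power order on the invariants in tensor powers.
These actions are the ones used for the higher Frobenius-Schur indicators in
\cite{ksz}, \cite{kmn}. For groups of $p$-power order we combine them with
the Brauer construction \cite{broue} and with a twisted form of the adjoint
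of the $p$-th power map, familiar from the work of Brauer and K\"ulshammer
\cite{kul}. For the other primes we obtain a substitute, in characteristic
$p$, for Ostrik's theorem on formal codegrees \cite{ost}.

We do not settle Kaplansky's conjecture in general. Outside prime power
dimension, we prove the unimodularity of $H^*$ only under additional
assumptions, and we do not prove that $S^2=id$ when $p$ divides $\dim H$.

\section{Preliminaries}
\setcounter{equation}{0}
We collect here the notation and the known facts to be used later; our
general reference is \cite{mon}.\\[2mm]
All Hopf algebras are finite dimensional over a field $k$, and we write
$\Delta (h)=h_1\ot h_2$. The $H$-bimodule algebra structure of $H^*$ is
given by $(h\cd \varphi \cd h')(x)=\varphi (h'xh)$.

A Hopf algebra $H$ is semisimple if and only if it has an integral $t$ with
$\va (t)=1$. This integral is unique, two-sided and idempotent, and the
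letter $t$ will always denote it. Semisimplicity, cosemisimplicity and
unimodularity are not affected by extension of the base field. By the
Larson-Sweedler theorem, the map
\begin{eqnarray}
&&H^*\ra H,\;\;\;\varphi \mapsto \varphi (t_1)t_2, \label{four}
\end{eqnarray}
is bijective. In particular, evaluation at $t$ does not vanish on any nonzero
ideal of $H^*$.

Let $H$ be semisimple and let $g\in H$ be its distinguished group-like
element, so that $g=1$ if and only if $H^*$ is unimodular. Radford's
formulae \cite{rad1}, \cite{rad3} take the form
\begin{eqnarray}
&&S^4(h)=ghg^{-1},\;\;\;\forall \;h\in H, \label{s4}\\
&&t_1\ot t_2\ot \cdots \ot t_n=S^2(t_n)g\ot t_1\ot \cdots \ot t_{n-1},
\;\;\;\forall \;n\geq 2. \label{cyc}
\end{eqnarray}
(The case $n=2$ of (\ref{cyc}) implies the others, by applying $\Delta $.)
We also use the following results.
\begin{itemize}
\item[-] The dimension of a Hopf subalgebra or of a quotient Hopf algebra
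of $H$ divides $\dim H$ (Nichols-Zoeller). The tensor product of a free
$H$-module with any $H$-module is free.
\item[-] $H$ is semisimple and cosemisimple if and only if
$\Tr (S^2)\neq 0$. In characteristic zero, a semisimple Hopf algebra is
cosemisimple (\cite{lr1}, \cite{lr2}).
\item[-] $H$ is semisimple and cosemisimple if and only if $S^2=id$ and
$\dim H\neq 0$ in $k$ (\cite{eg}, Corollary 3.2).
\end{itemize}
For the rest of this section, $k$ is algebraically closed of characteristic
$p>0$. The cyclic group $C_n$ of order $n$ acts on $V^{\ot n}$, for any
finite dimensional vector space $V$, through the shift
\begin{eqnarray*}
&&c(x^1\ot \cdots \ot x^n)=x^n\ot x^1\ot \cdots \ot x^{n-1}.
\end{eqnarray*}
A basis of $V$ exhibits $V^{\ot n}$ as a permutation module. If $M$ is a
$kC_p$-module, we put
\begin{eqnarray*}
&&\widehat{M}=M^{C_p}/(1+c+\cdots +c^{p-1})M.
\end{eqnarray*}
The next two lemmas are standard properties of the Brauer construction
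(cf. \cite{broue}); we include their proofs.
\begin{lemma}\label{br}
For every $x\in (V^{\ot p})^{C_p}$ there is a unique $\Br (x)\in V$ such that
\begin{eqnarray}
&&\varphi (\Br (x))^p=\varphi ^{\ot p}(x),\;\;\;\forall \;\varphi \in V^*.
\label{brdef}
\end{eqnarray}
Moreover:\\
(i) $\Br (L^{\ot p}(x))=L(\Br (x))$ for any linear map $L:V\ra W$.\\
(ii) If $V$ is an algebra, then $\Br $ is a ring homomorphism.\\
(iii) If $V$ is an algebra, $e\in (V^{\ot p})^{C_p}$ is an idempotent and
$M=eV^{\ot p}$, then $\dim \widehat{M}=\dim \Br (e)V$.
\end{lemma}
\begin{proof}
Choose a basis $\{b_i\}$ of $V$ and let $x_i$ be the coefficient of
$b_i^{\ot p}$ in $x$. The other basis tensors form orbits of length $p$, and
each such orbit contributes zero to $\varphi ^{\ot p}(x)$. Hence
$\Br (x)=\sum x_i^{1/p}b_i$ satisfies (\ref{brdef}). Uniqueness and (i)
follow from (\ref{brdef}).

If $x, y$ are invariant and $x\ot y$ is regarded as an element of
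$(V\ot V)^{\ot p}$, the formula in coordinates gives
$\Br (x\ot y)=\Br (x)\ot \Br (y)$. Applying (i) to the multiplication of $V$,
we obtain (ii).

The same formula shows that $\Br $ induces a semilinear bijection
$\widehat{V^{\ot p}}\ra V$. In (iii), left multiplication by $e$ is a
$C_p$-linear projection onto $M$, so $\widehat{M}$ is the image of the
induced projection of $\widehat{V^{\ot p}}$. By (ii), this image corresponds
to $\Br (e)V$.
\end{proof}
\begin{lemma}\label{perm}
Let $n>1$ be a power of $p$ and $M$ a direct summand of a finite dimensional
permutation $kC_n$-module. Form $\widehat{M}$ with respect to the subgroup
$C_p\subseteq C_n$. Then
\begin{eqnarray*}
&&\dim M\equiv \dim \widehat{M}\pmod{n}.
\end{eqnarray*}
\end{lemma}
\begin{proof}
For a subgroup $P\subseteq C_n$, the module $k[C_n/P]$ is indecomposable,
since it is cyclic and $kC_n$ is local. By the Krull-Schmidt theorem we may
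assume that $M=k[C_n/P]$. If $P=1$, then $\dim M=n$ and $\widehat{M}=0$.
Otherwise $C_p$ acts trivially and $\widehat{M}=M$.
\end{proof}

\section{L-R-smash products and unimodularity of the dual}
\setcounter{equation}{0}
Let us say that {\it Maschke's theorem holds for} ${\cal A}\nat H$ if every
submodule of a left ${\cal A}\nat H$-module which has a complement over
${\cal A}$ has also a complement over ${\cal A}\nat H$.
\begin{proposition}\label{maschke}
For a semisimple Hopf algebra $H$, the following are equivalent:\\
(i) $H^*$ is unimodular;\\
(ii) $S^4=id$;\\
(iii) Maschke's theorem holds for ${\cal A}\nat H$, for every $H$-bimodule
algebra ${\cal A}$;\\
(iv) Maschke's theorem holds for $H^*\nat H$.
\end{proposition}
\begin{proof}
From (\ref{cyc}) with $n=3$ we get
\begin{eqnarray}
&&t_3S^{-1}(t_1)\ot t_2=t_2g^{-1}S(t_3)\ot t_1. \label{adj}
\end{eqnarray}
By (\ref{s4}), (i) implies (ii), and (ii) implies that $g$ is central.
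Applying $id\ot \va $ to (\ref{adj}) we find $1=t_1g^{-1}S(t_2)$, so a
central $g$ equals $1$. Thus (i) and (ii) are equivalent. That (i) implies
(iii) is \cite{pvo}, Theorem 3.2, and (iv) is a particular case of (iii).

Assume (iv) and put $D=H^*\nat H$. By \cite{pvo}, Theorem 2.6, $D$ is
isomorphic to $D(H)$ by a map which is the identity on the subalgebras $H^*$
and $H$. So $k$ is a $D$-module, trivial over both subalgebras. In $D$ we have
\begin{eqnarray*}
&&(1\nat h)(\varphi \nat 1)=h_1\cd \varphi \nat h_2,\\
&&(\varphi \nat 1)(1\nat h)=\varphi \cd h_2\nat h_1=
(1\nat h_2)(S^{-1}(h_1)\cd \varphi \cd h_3\nat 1).
\end{eqnarray*}
Hence the $D$-module $D\ot _{H^*}k$ may be identified with $H$, on which $H$
acts by left multiplication and $\varphi \in H^*$ acts by
$h\mapsto \varphi (h_3S^{-1}(h_1))h_2$. The canonical $D$-linear map onto $k$
is $\va $, and its kernel has the complement $k1$ over $H^*$. By (iv) it has
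a complement over $D$. This complement is a trivial module, so it is spanned
by $t$, and $t_3S^{-1}(t_1)\ot t_2=1\ot t$. Therefore, by (\ref{adj}),
\begin{eqnarray*}
&&t_2g^{-1}S(t_3)\ot t_1=1\ot t.
\end{eqnarray*}
Using (\ref{four}), choose $\varphi $ with $\varphi (t_1)t_2=1$; then
$\varphi (t)=1$. Applying $id\ot \varphi $ we obtain $g^{-1}=1$.
\end{proof}

\section{The twisted Verschiebung}
\setcounter{equation}{0}
In this section $k$ is algebraically closed of characteristic $p>0$. For a
coalgebra automorphism $\tau $ of a Hopf algebra $H$ and for $n\geq 1$, put
\begin{eqnarray*}
&&T(\tau )=\{h\in H\mid h_1\ot h_2=\tau (h_2)\ot h_1\},\\
&&\Delta _n^{\tau }(h)=h_1\ot \tau (h_2)\ot \cdots \ot \tau ^{n-1}(h_n).
\end{eqnarray*}
The elements of $T(\tau )$ are fixed by $\tau $, as one sees by applying
$id\ot \va $. For $\varphi \in H^*$ we write
$\varphi ^{[i]}=\varphi \circ \tau ^i$; the map
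$\varphi \mapsto \varphi ^{[i]}$ is an algebra automorphism of $H^*$. With
this notation, $h\in T(\tau ^i)$ means that
$(\varphi \psi )(h)=(\psi \varphi ^{[i]})(h)$ for all $\varphi , \psi \in H^*$.

Assume now that $\tau $ has finite order prime to $p$. Let $n$ be a power of
$p$ and $h\in T(\tau ^n)$. Then $h$ is fixed by $\tau ^n$, hence by $\tau $,
and
\begin{eqnarray}
\Delta _n^{\tau }(h)&=&\tau ^n(h_n)\ot \tau (h_1)\ot \cdots \ot
\tau ^{n-1}(h_{n-1})\nonumber \\
&=&c(\Delta _n^{\tau }(\tau (h)))\;=\;c(\Delta _n^{\tau }(h)). \label{inv}
\end{eqnarray}
So the following definition makes sense.
\begin{definition}
The Verschiebung of $h\in T(\tau ^p)$ is the element
$v_{\tau }(h)=\Br (\Delta _p^{\tau }(h))$ of $H$. Equivalently,
\begin{eqnarray}
&&\varphi (v_{\tau }(h))^p=
(\varphi \varphi ^{[1]}\cdots \varphi ^{[p-1]})(h),
\;\;\;\forall \;\varphi \in H^*. \label{ver}
\end{eqnarray}
\end{definition}
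\begin{proposition}\label{vprop}
We have $v_{\tau }(h)\in T(\tau )$ and $\va (v_{\tau }(h))^p=\va (h)$. If
$\tau $ is a Hopf algebra automorphism, then
$v_{\tau }:T(\tau ^p)\ra T(\tau )$ is a ring homomorphism.
\end{proposition}
\begin{proof}
For $\varphi , \psi \in H^*$ we have:
\begin{eqnarray*}
(\varphi \psi )(v_{\tau }(h))^p&=&(\varphi \psi \varphi ^{[1]}\psi ^{[1]}
\cdots \varphi ^{[p-1]}\psi ^{[p-1]})(h)\\
&=&(\psi \varphi ^{[1]}\psi ^{[1]}\varphi ^{[2]}\cdots \psi ^{[p-1]}
\varphi ^{[p]})(h)\;\;\;\;\;(\mbox{since }h\in T(\tau ^p))\\
{\rm (\ref{ver})}&=&(\psi \varphi ^{[1]})(v_{\tau }(h))^p,
\end{eqnarray*}
which is the first assertion. The second is (\ref{ver}) for $\varphi =\va $.
If $\tau $ is multiplicative, then $T(\tau )$ and $T(\tau ^p)$ are subalgebras
and $\Delta _p^{\tau }$ is an algebra map, so Lemma \ref{br} (ii) applies.
\end{proof}
\begin{examples}\label{ex}\rm
Take $\tau =id$ and write $v=v_{id}$. Then $T(id)$ is the algebra of
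cocommutative elements of $H$, and $\varphi (v(h))^p=\varphi ^p(h)$.\\
${\;\;}$1) The character $\chi _U\in H$ of a finite dimensional $H^*$-module
$U$ satisfies $v(\chi _U)=\chi _U$, because $\Tr (X^p)=\Tr (X)^p$ for every
square matrix $X$ over $k$.\\
${\;\;}$2) Let $H=k^G$ be the algebra of functions on a finite group. Then
$t$ is the characteristic function of $\{1\}$, and $v(t)$ is the
characteristic function of $\{x\in G\mid x^p=1\}$.
\end{examples}
As a first application, we obtain an arithmetic criterion for unimodularity.
\begin{proposition}\label{criterion}
Let $H$ be semisimple and let $s\geq 1$ be an integer with $g^s=1$. If
$p^a\equiv -1\pmod{2s}$ for some $a\geq 1$, then $g=1$.
\end{proposition}
\begin{proof}
The map $\sigma (h)=S^2(h)g$ is a coalgebra automorphism of $H$, and
$t\in T(\sigma )$ by (\ref{cyc}). From (\ref{s4}) we get
\begin{eqnarray*}
&&\sigma ^2(h)=ghg,\;\;\;\;\sigma ^{-1}(h)=g^{-1}S^2(h).
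\end{eqnarray*}
In particular $\sigma ^{2s}=id$. Choose $b$ with $pb\equiv 1\pmod{2s}$ and put
$\tau _i=\sigma ^{b^i}$. Then $\tau _0=\sigma $, $\tau _i^p=\tau _{i-1}$ and
$\tau _a=\sigma ^{-1}$. By Proposition \ref{vprop}, the element
$y=v_{\tau _a}\cdots v_{\tau _1}(t)$ belongs to $T(\sigma ^{-1})$ and
satisfies $\va (y)=1$. Thus $t=ty$, and
\begin{eqnarray*}
t_1\ot t_2&=&t_1y_1\ot t_2y_2\\
&=&S^2(t_2)gg^{-1}S^2(y_2)\ot t_1y_1\\
&=&S^2(t_2)\ot t_1.
\end{eqnarray*}
Comparing with (\ref{cyc}) and using (\ref{four}), we obtain $g=1$.
\end{proof}

\section{Semisimple Hopf algebras of dimension prime\\
to the characteristic}
\setcounter{equation}{0}
In Examples \ref{ex} 2), the dimension of $v(t)H$ is the number of solutions
of $x^p=1$ in $G$. The following result shows that this dimension detects
cosemisimplicity in general, and allows us to compute it.
\begin{proposition}\label{key}
Let $k$ be algebraically closed of odd characteristic $p$, and let $H$ be a
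semisimple Hopf algebra of dimension $d$ with unimodular dual. Put
$\tau =S^2$. Then $v_{\tau }(t)$ is defined, and the number
$N=\dim v_{\tau }(t)H$ has the following properties:\\
(i) If $N=1$, then $H$ is cosemisimple.\\
(ii) For every $j\geq 1$ we have
\begin{eqnarray}
&&d^{\,p^j-1}\equiv Nd^{\,p^{j-1}-1}\pmod{p^j}. \label{cong}
\end{eqnarray}
\end{proposition}
\begin{proof}
Since $g=1$, the Hopf algebra automorphism $\tau $ satisfies $\tau ^2=id$,
and $t\in T(\tau )$. As $p$ is odd, $\tau ^n=\tau $ for every power $n$ of
$p$. In particular $t\in T(\tau ^p)$, so $v_{\tau }(t)$ is defined.

(i) If $N=1$, then $v_{\tau }(t)$ spans a right ideal of $H$. Since
$\va (v_{\tau }(t))=1$, it is a right integral, and so $v_{\tau }(t)=t$. Now
(\ref{ver}) reads
\begin{eqnarray*}
&&\varphi (t)^p=(\varphi \varphi ^{[1]}\cdots \varphi ^{[p-1]})(t),
\;\;\;\forall \;\varphi \in H^*.
\end{eqnarray*}
Let $J$ be the Jacobson radical of $H^*$; it is stable under automorphisms.
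The formula shows that if evaluation at $t$ vanishes on $J^{pi}$, then it
vanishes on $J^i$. As $J$ is nilpotent, it vanishes on $J$. Hence $J=0$.

(ii) Put $n=p^j$, $m=p^{j-1}$, and
\begin{eqnarray*}
&&e=\Delta _n^{\tau }(t),\;\;\;\;M=eH^{\ot n}.
\end{eqnarray*}
Since $\Delta _n^{\tau }$ is an algebra map, $e$ is an idempotent. By
(\ref{inv}) it is fixed by the shift, which is an algebra automorphism of
$H^{\ot n}$. Therefore $M$ is a direct summand of the permutation
$kC_n$-module $H^{\ot n}$, and Lemma \ref{perm} applies to it. It remains to
find $\dim M$ and $\dim \widehat{M}$.

For any $i\geq 1$, the map $\Delta _i^{\tau }$ is the iterated coproduct
followed by an algebra automorphism of $H^{\ot i}$. So it makes $H^{\ot i}$ a
free left $H$-module of rank $d^{\,i-1}$, and
\begin{eqnarray}
&&\dim \Delta _i^{\tau }(h)H^{\ot i}=d^{\,i-1}\dim hH,
\;\;\;\forall \;h\in H. \label{free}
\end{eqnarray}
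In particular $\dim M=d^{\,n-1}$.

Write now $H^{\ot n}=B^{\ot p}$, where $B=H^{\ot m}$. The subgroup $C_p$ of
$C_n$ acts by shifting the $p$ copies of $B$. Since $\tau ^m=\tau $, we have
$\Delta _n^{\tau }=(\Delta _m^{\tau })^{\ot p}\circ \Delta _p^{\tau }$. By
Lemma \ref{br} (i), the element $\Br (e)\in B$ equals
$\Delta _m^{\tau }(v_{\tau }(t))$. Lemma \ref{br} (iii) and (\ref{free}) give
\begin{eqnarray*}
&&\dim \widehat{M}=\dim \Delta _m^{\tau }(v_{\tau }(t))H^{\ot m}=Nd^{\,m-1},
\end{eqnarray*}
and (\ref{cong}) follows.
\end{proof}
\begin{theorem}\label{main}
Let $H$ be a semisimple Hopf algebra over any field $k$, such that $H^*$ is
unimodular. Then $H$ is cosemisimple if and only if $\dim H\neq 0$ in $k$.
In this case $S^2=id$.
\end{theorem}
\begin{proof}
In view of the results recalled in the Preliminaries, we only have to prove
that $H$ is cosemisimple when $k$ is algebraically closed of characteristic
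$p>0$ and $p$ does not divide $d=\dim H$.

If $p=2$, then $S^2$ is unipotent, because $S^4=id$. So $\Tr (S^2)=d\neq 0$
and $H$ is cosemisimple.

Let $p$ be odd. By Euler's theorem, $d^{\,p^j-p^{j-1}}\equiv 1\pmod{p^j}$.
Hence (\ref{cong}) becomes $N\equiv 1\pmod{p^j}$. This holds for all $j$, so
$N=1$, and Proposition \ref{key} (i) applies.
\end{proof}
The quantum double $D(H)$ is semisimple if and only if $H$ and $H^*$ are
semisimple (\cite{rad2}, Proposition 7). Combining Theorem \ref{main} with
Proposition \ref{maschke}, we therefore obtain:
\begin{corollary}\label{equiv}
Let $H$ be a semisimple Hopf algebra with $\dim H\neq 0$ in $k$. The following
are equivalent:\\
(i) Maschke's theorem holds for all L-R-smash products ${\cal A}\nat H$;\\
(ii) $H^*$ is unimodular;\\
(iii) $S^4=id$;\\
(iv) $S^2=id$;\\
(v) $H$ is cosemisimple;\\
(vi) $D(H)$ is semisimple.
\end{corollary}
\begin{corollary}
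Let $H$ be a semisimple Hopf algebra over a field of characteristic $p$ not
dividing $\dim H$, and let $s$ be the exponent of the group of its group-like
elements. Then $H$ is cosemisimple and involutory in each of the following
cases:\\
(i) $H$ or $H^*$ is quasitriangular;\\
(ii) the group of group-like elements of $H$ has trivial centre;\\
(iii) $2s$ divides $p^a+1$ for some $a\geq 1$.
\end{corollary}
\begin{proof}
(i) Let $(L, R)$ be quasitriangular, where $L=H$ or $L=H^*$, and let $L_R$ be
its minimal quasitriangular Hopf subalgebra \cite{rad2}. Then $L_R$ is
semisimple or cosemisimple, hence it is both, by \cite{eg}, Corollaries 3.2
and 3.3. Let $u\in L_R$ be the Drinfeld element. By \cite{dr}, the fourth
power of the antipode of $L$ is conjugation by $uS(u)^{-1}$, and this element
equals $1$ because $L_R$ and its dual are unimodular. So $S^4=id$.

(ii) By (\ref{s4}), $g$ commutes with all group-like elements, so $g=1$.

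(iii) After extending the base field, Proposition \ref{criterion} gives $g=1$.
\end{proof}
\begin{remark}\rm
Unimodularity enters the proof of Proposition \ref{key} through the
multiplicativity of the map $h\mapsto S^2(h)g$. This is what makes the
shift-invariant tensor $e$ an idempotent.
\end{remark}

\section{Projective modules over cosemisimple Hopf algebras}
\setcounter{equation}{0}
If $p$ divides $\dim H$, the iterates of the Verschiebung of $t$ still carry
information about the modules over $H^*$. We state the result for $A=H^*$.
\begin{theorem}\label{dickson}
Let $A$ be a cosemisimple involutory Hopf algebra over a field of
characteristic $p>0$. If $p^a$ divides $\dim A$, then $p^a$ divides the
dimension of every finitely generated projective $A$-module.
\end{theorem}
\begin{proof}
We may assume that $k$ is algebraically closed. Put $H=A^*$ and $d=\dim A$.
Then $H$ is semisimple and $S^2=id$, so $g=1$ by Proposition \ref{maschke},
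and $t$ is cocommutative. Choose $j$ such that the $p^j$-th power of the
Jacobson radical $J$ of $A$ is zero, and put $e=v^j(t)$. We have
\begin{eqnarray*}
&&\varphi (e)^{p^j}=\varphi ^{p^j}(t),\;\;\;\forall \;\varphi \in A.
\end{eqnarray*}
Thus $e$, regarded as a linear form on $A$, vanishes on $J$. It vanishes on
commutators too, so it is a linear combination of irreducible characters.
Moreover $\va (e)=1$. For any finite dimensional $A$-module $U$ we have
$\chi _Ut=(\dim U)t$. Applying $v^j$ and using Proposition \ref{vprop} and
Examples \ref{ex} 1), we get
\begin{eqnarray}
&&\chi _Ue=(\dim U)e. \label{eigen}
\end{eqnarray}

Let $R$ be the Grothendieck ring of finite dimensional $A$-modules and $I$ the
kernel of $\dim :R\ra \ZZ $. The character map identifies $R\ot _{\ZZ }k$ with
a subalgebra of $H$. By (\ref{eigen}), $1-e$ is a right identity of
$I\ot _{\ZZ }k$. The existence of a right identity is expressed by linear
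equations with coefficients in $\FF _p$, so $I/pI$ has one as well. Let
$w\in I$ represent it. Right multiplication by $w$ on $I$ is the identity
modulo $p$, hence it is a bijection of the localization $I_{(p)}$.

Since $A\ot U$ is free for every $U$, we have $[A]w=0$. The element $z=[A]-d$
lies in $I$ and satisfies $zw=-dw$. It follows that $z\in dI_{(p)}$, so that
$[A]\in dR_{(p)}$. In other words, $p^a$ divides the multiplicity of every
simple module $U$ in a composition series of $A$. This multiplicity equals
$\dim {\rm Hom}_A(A, E(U))=\dim E(U)$, where $E(U)$ is the injective hull of
$U$. As $A$ is self-injective, every finitely generated projective module is
a direct sum of such hulls.
\end{proof}
From $\dim A=\sum _U\dim U\cd \dim P(U)$, where $U$ runs over the simple
modules and $P(U)$ is the projective cover of $U$, we deduce:
\begin{corollary}
Let $A$ be as above, with $k$ algebraically closed and $\dim A=p^am$. Then
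the sum of the dimensions of the simple $A$-modules is at most $m$.
\end{corollary}
\begin{remark}\rm
Cosemisimplicity cannot be omitted from Theorem \ref{dickson}. For odd $p$,
the restricted enveloping algebra of $\mathfrak{sl}_2$ is involutory of
dimension $p^3$, and its Steinberg module is projective of dimension $p$.
\end{remark}

\section{Semisimple Hopf algebras of prime power dimension}
\setcounter{equation}{0}
Here $H$ is a semisimple Hopf algebra of dimension $d$ over an algebraically
closed field $k$ of characteristic $p>0$. We do {\it not} assume that $H^*$
is unimodular. Let $K$ be the Grothendieck ring of $H$-modules and
$\lambda :K\ra \ZZ $ the multiplicity of the trivial module. Sums indexed by
$V$ run over the simple $H$-modules.

We recall some elementary properties of the based ring $K$, see \cite{ost}.
The algebra $K\ot _{\ZZ }\CC $ is semisimple. An irreducible character $\psi $
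of it, of degree $n_{\psi }$, takes algebraic integer values on $K$ and
satisfies $\psi (V^*)=\overline{\psi (V)}$. There is a positive algebraic
integer $f_{\psi }$, called the formal codegree of $\psi $, such that
\begin{eqnarray}
&&e_{\psi }=f_{\psi }^{-1}\sum _V\psi (V^*)[V] \label{idem}
\end{eqnarray}
is the corresponding central primitive idempotent. The element
$\sum _V[V\ot V^*]$ acts in the representation $\psi $ as the scalar
$n_{\psi }f_{\psi }$. The eigenvalues of the class of a module are bounded in
absolute value by its dimension. Hence
\begin{eqnarray}
&&\lambda (e_{\psi })=\frac{n_{\psi }}{f_{\psi }},\;\;\;\;\;
\sum _{\psi }\frac{n_{\psi }}{f_{\psi }}=1,\;\;\;\;\;
0<n_{\psi }f_{\psi }\leq d. \label{codeg}
\end{eqnarray}
The character $\dim $ has formal codegree $d$. Fix a finite Galois extension
$E\subseteq \CC $ of $\QQ $ containing all character values. Each
$\gamma \in {\rm Gal}(E/\QQ )$ permutes the irreducible characters,
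preserving their degrees, and $f_{\gamma \psi }=\gamma (f_{\psi })$.

The next result is a counterpart of (\ref{cong}) at the primes different from
$p$.
\begin{proposition}\label{radic}
For all but finitely many primes $r$ there exist an integer $j_0\geq 1$ and
an additive map $\nu :K\ra \ZZ [\zeta ]$, where $\zeta =e^{2\pi i/r}$, such
that
\begin{eqnarray}
&&\nu (x^{r^{j-1}})\equiv \lambda (x^{r^j})\pmod{r^{j-j_0}},
\;\;\;\forall \;x\in K,\;j\geq j_0. \label{gauss}
\end{eqnarray}
\end{proposition}
\begin{proof}
By (\ref{s4}), $S^2$ has finite order $s$. It is inner, because
$V^{**}\simeq V$ for every module over a semisimple Hopf algebra. Rescaling
in each matrix block, we find $u\in H$ with $S^2(h)=uhu^{-1}$ and $u^s=1$. Let
$k_0$ be a finitely generated subfield of $k$ over which $H$, $u$ and the
simple modules are defined. The elements of $k_0$ algebraic over $\FF _p$ form
a finite field $\FF _q$.

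Let $r$ be a prime not dividing $2ps$, and let $\omega \in k$ be a primitive
$r$-th root of unity. For an operator $\pi $ with $\pi ^r=id$, put
\begin{eqnarray*}
&&\trz (\pi )=\sum _{i=0}^{r-1}\zeta ^i\dim \ker (\pi -\omega ^i).
\end{eqnarray*}
This (Brauer) trace is additive on direct sums and multiplicative on tensor
products. It vanishes if the space is a direct sum of $r$ subspaces permuted
cyclically by $\pi $.

Consider pairs $(W, \alpha )$, where $W$ is a finite dimensional $H$-module
and $\alpha $ is a linear operator on $W$ such that $\alpha ^s=id$ and
$\alpha (h\cd x)=S^2(h)\cd \alpha (x)$. For instance, $(W, u)$ is such a pair,
and a tensor product of pairs is a pair. For a power $n$ of $r$, define
\begin{eqnarray*}
&&\rho _n(x^1\ot \cdots \ot x^n)=\alpha (x^n)\ot x^1\ot \cdots \ot x^{n-1}.
\end{eqnarray*}
This operator preserves the space of invariants $t\cd W^{\ot n}$. Indeed:
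\begin{eqnarray*}
\rho _n(t\cd (x^1\ot \cdots \ot x^n))&=&S^2(t_n)\cd \alpha (x^n)\ot
t_1\cd x^1\ot \cdots \ot t_{n-1}\cd x^{n-1}\\
{\rm (\ref{cyc})}&=&t\cd (g^{-1}\cd \alpha (x^n)\ot x^1\ot \cdots \ot x^{n-1}).
\end{eqnarray*}
We have $\rho _n^{ns}=id$. Denote by $\pi _n(W, \alpha )$ the restriction to
$t\cd W^{\ot n}$ of the $r$-part of $\rho _n$, that is of $\rho _n^b$, where
$b\equiv 1\pmod{n}$ and $b\equiv 0\pmod{s}$. We define the additive map $\nu $
on simple modules by $\nu ([V])=\trz (\pi _r(V, u))$, and we claim that
\begin{eqnarray}
&&\trz (\pi _r(W, \alpha ))=\nu ([W]) \label{add}
\end{eqnarray}
for every pair.

Write $W=\bigoplus _VV\ot N_V$, where the $N_V$ are the multiplicity spaces.
Since $u^{-1}\alpha $ is $H$-linear, we have $\alpha =\bigoplus _Vu\ot T_V$,
with $T_V^s=id$. The space $t\cd W^{\ot r}$ is a direct sum of subspaces
indexed by $r$-tuples of simple modules, and $\pi _r$ shifts the tuples
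cyclically. So only the constant tuples contribute to (\ref{add}). The summand
indexed by $(V, \dots , V)$ is $(t\cd V^{\ot r})\ot N_V^{\ot r}$, and $\pi _r$
acts on it as
\begin{eqnarray*}
&&\pi _r(V, u)\ot \Big( c\circ (T_V^{b_1}\ot \cdots \ot T_V^{b_r})\Big) ,
\;\;\;\mbox{with}\;\;b_1+\cdots +b_r=b.
\end{eqnarray*}
As $T_V^b=id$, the second factor is conjugate to the shift $c$, by a tensor
product of powers of $T_V$. The shift on $N_V^{\ot r}$ has
$\trz (c)=\dim N_V$, and (\ref{add}) follows.

Let $r^{j_0}$ be the exact power of $r$ dividing $q^{r-1}-1$. Take $j\geq j_0$
and put $n=r^j$, $m=r^{j-1}$. Both sides of (\ref{gauss}) depend, modulo
$r^j$, only on the class of $x$ in $K/r^jK$. So we may assume that $x=[X]$ for
a module $X$, which can be taken to be defined over $k_0$. The operator
$\pi =\pi _n(X, u)$ satisfies $\pi ^n=id$ and acts on a space of dimension
$\lambda (x^n)$. Since taking $r$-parts commutes with taking powers, we have
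$\pi ^m=\pi _r(X^{\ot m}, u^{\ot m})$. Hence, by (\ref{add}),
\begin{eqnarray}
&&\nu (x^m)-\lambda (x^n)=\sum _{i=1}^{r-1}(\zeta ^i-1)
\dim \ker (\pi ^m-\omega ^i). \label{diff}
\end{eqnarray}
The coefficients of the characteristic polynomial of $\pi $ lie in $k_0$ and
are algebraic over $\FF _p$, so they lie in $\FF _q$. Therefore the map
$\xi \mapsto \xi ^{q^{r-1}}$ preserves the multiplicities of the eigenvalues
of $\pi $. This map does not change $\xi ^m$. If $\xi ^m\neq 1$, then $\xi $
has order $n$, so its orbit has length $r^{j-j_0}$, the order of $q^{r-1}$
modulo $n$. Thus all dimensions in (\ref{diff}) are divisible by $r^{j-j_0}$.
\end{proof}
For fusion categories in characteristic zero, Ostrik \cite{ost} proved that
$\gamma (f_{\psi })/f_{\psi }$ is a unit. His proof uses the semisimplicity of
the Drinfeld centre, which is not available here. The following statement
will be sufficient for us.
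\begin{proposition}\label{galois}
For every irreducible character $\psi $ and every
$\gamma \in {\rm Gal}(E/\QQ )$, the number
$n_{\psi }\gamma (f_{\psi })/f_{\psi }$ is an algebraic integer.
\end{proposition}
\begin{proof}
Let $Z$ be the centre of $K$; it is an order in a product of number fields.
By Chebotarev's theorem, there exist a prime $r$ as in Proposition
\ref{radic}, unramified in $E$ and not dividing the discriminant of $Z$, and
an embedding $\overline{\QQ }\subseteq \overline{\QQ }_r$, such that the
corresponding Frobenius element of ${\rm Gal}(E/\QQ )$ is $\gamma $. We extend
$\nu $ and $\lambda $ linearly to $K\ot _{\ZZ }\overline{\QQ }_r$. By
continuity, (\ref{gauss}) holds for all $x\in K\ot _{\ZZ }\ZZ _r$.

The ring $Z_r=Z\ot _{\ZZ }\ZZ _r$ is a product of rings of integers of
unramified extensions of $\QQ _r$. Let $F$ be its Frobenius automorphism; it
has finite order. The Teichm\"uller representatives span $Z_r$ over $\ZZ _r$
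and satisfy $F(x)=x^r$. For such an element $x$, let $j-1$ tend to infinity
through multiples of the order of $F$. Then $x^{r^{j-1}}=x$, and (\ref{gauss})
gives $\nu (x)=\lambda (F(x))$. By linearity,
\begin{eqnarray}
&&\nu =\lambda \circ F\;\;\;\mbox{on}\;\;Z\ot _{\ZZ }\overline{\QQ }_r.
\label{frob}
\end{eqnarray}
The central character $\psi /n_{\psi }$ maps $Z_r$ into an unramified
extension of $\ZZ _r$, so it commutes with the Frobenius automorphisms. This
means that $\psi \circ F=\gamma \psi $ on $Z$. As this holds for every $\psi $,
we get $F(e_{\gamma \psi })=e_{\psi }$. Now (\ref{codeg}), (\ref{frob}) and
(\ref{idem}) give
\begin{eqnarray*}
&&\frac{n_{\psi }\gamma (f_{\psi })}{f_{\psi }}=
f_{\gamma \psi }\lambda (e_{\psi })=f_{\gamma \psi }\nu (e_{\gamma \psi })=
\sum _V\gamma (\psi (V^*))\nu ([V]),
\end{eqnarray*}
and the last sum is an algebraic integer.
\end{proof}
In characteristic zero, the study of semisimple Hopf algebras of prime power
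dimension starts from the class equation, see \cite{mas1}. Proposition
\ref{galois} will take its place.
\begin{theorem}\label{power}
Let $H$ be a semisimple Hopf algebra of dimension $\ell ^a$, with $\ell $
prime, over an algebraically closed field of characteristic $p>0$.\\
(i) If $\ell \neq p$, then $H$ is cosemisimple.\\
(ii) If $\ell =p$, then $H\simeq k^G$ for a finite $p$-group $G$.
\end{theorem}
\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Let $d=\ell ^a>1$, and
let ${\rm val}$ be a valuation of $E$ above $\ell $. The term $1/d$ of the sum
in (\ref{codeg}) has negative valuation, and the sum equals $1$. So there is
a character $\psi \neq \dim $ such that
${\rm val}(f_{\psi }/n_{\psi })\geq {\rm val}(d)$. By Proposition
\ref{galois},
\begin{eqnarray*}
&&{\rm val}(\gamma (f_{\psi }))\geq {\rm val}(d),
\;\;\;\forall \;\gamma \in {\rm Gal}(E/\QQ ).
\end{eqnarray*}
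Hence $f_{\psi }/d$ is integral at all primes above $\ell $. Since $d$ is a
power of $\ell $, it is an algebraic integer. By (\ref{codeg}), all its
conjugates lie in the interval $(0, 1/n_{\psi }]$. Taking the norm, we find
$n_{\psi }=1$ and $f_{\psi }=d$, that is
\begin{eqnarray*}
&&\sum _V|\psi (V)|^2=\sum _V(\dim V)^2.
\end{eqnarray*}
Therefore the numbers $\theta (V)=\psi (V)/\dim V$ have absolute value $1$.
As $\psi $ is multiplicative, the case of equality in the triangle inequality
gives $\theta (U)=\theta (V)\theta (W)$ for every simple summand $U$ of
$V\ot W$. The values of $\theta $ thus form a finite subgroup $\Gamma $ of
$\CC ^{\times }$, which is nontrivial because $\psi \neq \dim $.

Put $A=H^*$. For $z\in \Gamma $, let $A_z$ be the span of the matrix
coefficients of the simple modules $V$ with $\theta (V)=z$. Then
$A=\bigoplus _zA_z$ is an algebra grading, each $A_z$ is a nonzero
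subcoalgebra, and $S(A_z)=A_{z^{-1}}$. Choosing $\varphi \in A_z$ with
$\va (\varphi )=1$, we see that
$1=\varphi _1S(\varphi _2)\in A_zA_{z^{-1}}$, so $A$ is strongly graded. The
map $A\ra k\Gamma $ sending $\varphi \in A_z$ to $\va (\varphi )z$ is a
surjective Hopf algebra map, and $A_1$ is a proper Hopf subalgebra. By the
Nichols-Zoeller theorem, $|\Gamma |$ and $\dim A_1$ are powers of $\ell $.
The induction hypothesis applies to $A_1^*$, which is a quotient of $H$.

(i) The algebra $A_1$ is semisimple and $|\Gamma |\neq 0$ in $k$. By Maschke's
theorem for strongly graded rings (see \cite{nvo}), $A$ is semisimple.

(ii) Now $A_1^*$ is commutative. So the simple modules with $\theta =1$ are
one dimensional, and they form a $p$-group under the tensor product. Let $V$
be any simple module. All simple summands of the $H$-module algebra
${\rm End}(V)\simeq V\ot V^*$ have $\theta =1$. The isotypic component of type
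$\chi $ is ${\rm Hom}_H(\chi \ot V, V)$; by Schur's lemma it is either zero or
spanned by an invertible operator. Hence ${\rm End}(V)$ is a twisted group
algebra of a finite $p$-group $P$. We have $H^2(P, k^{\times })=0$, since the
$p$-th power map of $k^{\times }$ is bijective. Thus ${\rm End}(V)\simeq kP$
is a local algebra, and $\dim V=1$. It follows that $H$ is commutative, so
$H\simeq k^G$ for a group $G$ of order $p^a$.
\end{proof}
Extending the base field and using the results recalled in the Preliminaries,
we obtain:
\begin{corollary}
A semisimple or cosemisimple Hopf algebra of prime power dimension, over any
field, is involutory. In the semisimple case, Maschke's theorem holds for all
L-R-smash products over it.
\end{corollary}

\end{document}
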